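\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ep}{\epsilon}
\newcommand{\Vm}{\underline V}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{From heterogeneous follow-the-leader models to a macroscopic
model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Cardaliaguet and
Forcadel: after rescaling, a follow-the-leader model with randomly
distributed types of drivers converges almost surely to a deterministic
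Hamilton--Jacobi equation. We subtract from the positions of the vehicles
an explicit centred random walk, attached to a reference speed. A vehicle
then exceeds this speed exactly when the macroscopic law says that it
should, and the theorem follows by examining one contact point with a test
function. The proof needs no microscopic comparison principle, no
long-time analysis and no localization estimate.
\end{abstract}

\section{Introduction}

Road traffic can be described at two scales. A microscopic model follows
every vehicle and prescribes, for instance, its speed as a function of the
free space ahead of it. Differences between drivers are easy to express in
this way. A macroscopic model, such as that of Lighthill, Whitham and
Richards (LWR) \cite{LW,R}, retains a single relation between speed and
density. It is much cheaper to simulate, but one has to know which relation
represents a given mixed population.

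For identical drivers, the passage from the first description to the second
is proved in \cite{DR,HR}. Periodic arrangements of drivers are treated by
Forcadel and Salazar \cite{FS}, and random ones are studied formally by
Chiabaut, Leclercq and Buisson \cite{CLB}. The rigorous result for random
drivers is due to Cardaliaguet and Forcadel \cite{CF}. Later works deal with
bifurcations \cite{CF2} and with local perturbations of the road \cite{ACC}.
The purpose of this note is to simplify the proof of the main theorem of
\cite{CF}, with the same assumptions and the same conclusion.

\subsection{The model and the assumptions}

Vehicle $i\in\Z$ has position $U_i$ and type $Z_i$. The $Z_i$ are i.i.d.\
random variables on $(\Omega,\mathcal F,\P)$, with values in a compact
metric space $\cZ$. A driver of type $z$ who sees a gap $p$ moves at speed
$V_z(p)$, so that
\begin{equation}\label{eq:micro}
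\frac{d}{ds}U_i(s)=V_{Z_i}\bigl(U_{i+1}(s)-U_i(s)\bigr),
\qquad s\ge0,\ i\in\Z .
\end{equation}
The hypotheses are those of \cite{CF}.
\begin{itemize}
\item[$(H_1)$] $V$ is uniformly continuous on $\cZ\times\R_+$, and the
functions $V_z$ have a common Lipschitz constant.
\item[$(H_2)$] $V_z$ vanishes on $[0,h_0^z]$, where $z\mapsto h_0^z>0$ is
measurable.
\item[$(H_3)$] $V_z$ is strictly increasing on $[h_0^z,+\infty)$.
\item[$(H_4)$] The limits $V^z_{\max}:=\lim_{p\to+\infty}V_z(p)$ are bounded
by a constant $V_{\max}$.
\end{itemize}
Let $V_z^{-1}:[0,V^z_{\max})\to[h_0^z,+\infty)$ be the inverse function, and
put
\[
\bar h_0:=\E[h_0^{Z_0}],\qquad \Vm:=\inf_{z\in\cZ}V^z_{\max},\qquad
G(\theta):=\E\bigl[V_{Z_0}^{-1}(\theta)\bigr]\quad(0\le\theta<\Vm).
\]
Thus $G(\theta)$ is the mean gap when everybody drives at speed $\theta$.
The last hypothesis is
\begin{itemize}
\item[$(H_5)$] $G(\theta)\to+\infty$ as $\theta\uparrow\Vm$.
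\end{itemize}
The effective velocity is defined by
\begin{equation}\label{eq:F}
\bar F(p)=0\quad\text{if }p\le\bar h_0,\qquad
G(\bar F(p))=p\quad\text{if }p>\bar h_0 .
\end{equation}
Lemma \ref{lem:F} shows that this makes sense and that $\bar F$ is
continuous, with values in $[0,\Vm)$. Like $\bar F$, each $V_z$ is taken to
be $0$ on the negative half-line.

\subsection{Main result}

Let $u_0:\R\to\R$ be Lipschitz continuous. For $\ep>0$, let $(U^\ep_i)$
solve \eqref{eq:micro} with initial positions $(U_i^{\ep,0})$ such that
\begin{equation}\label{eq:init}
\lim_{\ep\to0,\ \ep i\to x}\ep U_i^{\ep,0}=u_0(x)
\qquad\text{locally uniformly in }x .
\end{equation}

\begin{Theorem}[Convergence; {\cite[Theorem 1.1]{CF}}]\label{th:main}
Assume $(H_1)$--$(H_5)$. Almost surely,
\[
\ep U^\ep_i(s)\longrightarrow u(x,t)\qquad
\text{as }\ep\to0\text{ and }\ep(i,s)\to(x,t),
\]
locally uniformly in $(x,t)\in\R\times[0,+\infty)$, where the deterministic
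function $u$ is the unique viscosity solution of
\begin{equation}\label{eq:macro}
\left\{\begin{array}{ll}
\partial_tu=\bar F(\partial_xu)&\text{in }\R\times(0,+\infty),\\
u(\cdot,0)=u_0&\text{in }\R .
\end{array}\right.
\end{equation}
\end{Theorem}

The exceptional null set in our proof does not depend on the initial data.
The convergence of the density of vehicles to a solution of the LWR model is
deduced from this theorem in \cite[Corollary 1.2]{CF}.

\subsection{Link with earlier proofs}

We refer throughout to the arXiv version of \cite{CF}. The argument there
has four stages:
\begin{enumerate}
\item a comparison principle for the infinite system \eqref{eq:micro};
\item the long-time speed of solutions with linear initial data, obtained by
comparison with configurations moving at constant speed;
\item a localization estimate for the influence of distant vehicles;
\item a comparison, near a contact point with a test function, with a
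solution of the second stage, over a time of order $|\log\ep|$.
\end{enumerate}
The last stage is delicate. It needs the long-time limit as seen from the
vehicle at the contact point, whose index depends on $\ep$ and on the
sample, whereas the second stage provides it for a fixed vehicle.

We replace all four stages by a sign identity (Lemma \ref{lem:chi}) and the
first-order conditions at the contact point (Section \ref{sec:conv}). To
exclude $\partial_t\phi>\bar F(\partial_x\phi)$ for a test function $\phi$,
we choose a speed $\theta$ between the two sides and only ask whether one
vehicle is faster or slower than $\theta$. The answer is exact, so there is
no error term to estimate. The law of large numbers is used uniformly on
windows of macroscopic size, so the location of that vehicle is irrelevant.

The tools are classical. The constant-speed configurations from which our
correctors are made, and formula \eqref{eq:F}, come from \cite{CF}.
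Inserting a corrector into the test function is Evans' method \cite{E}; see
\cite{FIM,FS} for periodic particle systems and \cite{LS} for the role of
sublinear correctors in random media. We combine it with the half-relaxed
limits of Barles and Perthame \cite{BP}, as is done for monotone schemes in
\cite{BS}. Two related ideas should also be credited. Barles \cite{B}
handles Hamiltonians oscillating in time by adding a primitive of the
oscillation to the test function; here the label $i$ plays the role of time.
Audusse and Perthame \cite{AP} compare solutions of heterogeneous
conservation laws with steady states indexed by the value of the flux, as we
do with the speed. The contribution of this note is the observation that
this direct route suffices.

\section{Basic properties of the two models}

\subsection{The microscopic model}

By $(H_1)$ and $(H_4)$, the displacements $U_i(s)-U_i(0)$ solve an ordinary
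differential equation in $\ell^\infty(\Z)$ with a bounded Lipschitz vector
field. Hence \eqref{eq:micro} has a unique global solution for any initial
positions. Each $U_i$ is $C^1$, and
\begin{equation}\label{eq:speed}
0\le U_i(s)-U_i(0)\le V_{\max}\,s .
\end{equation}
This is the only estimate we need. Note that the gap $U_{i+1}-U_i$ cannot
decrease while it is below $h_0^{Z_i}$. Vehicles which start in order, as
they do in \cite{CF}, therefore stay in order. The limit $u$ is then
nondecreasing in $x$, and the values given to $V_z$ and $\bar F$ at negative
arguments play no role.

\subsection{The macroscopic model}

\begin{Definition}
An upper semicontinuous function $u:\R\times[0,+\infty)\to\R$ is a
subsolution of \eqref{eq:macro} if $u(\cdot,0)\le u_0$ and if
$\partial_t\phi\le\bar F(\partial_x\phi)$ at every local maximum point of
$u-\phi$ with $t>0$, whenever $\phi$ is $C^1$ near that point.
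Supersolutions are defined in the same way, with lower semicontinuity,
minima and reversed inequalities. A viscosity solution is a locally bounded
function whose upper and lower semicontinuous envelopes are respectively a
subsolution and a supersolution.
\end{Definition}

The next statement is classical (see \cite{CL,CIL}), and \cite{CF} uses it
without proof. We include the usual argument for completeness. It only
requires $\bar F:\R\to[0,V_{\max}]$ to be uniformly continuous, which is
checked in Lemma \ref{lem:F}.

\begin{Proposition}[Comparison]\label{pro:comp}
If $u$ is a subsolution and $v$ a supersolution of \eqref{eq:macro}, then
$u\le v$. In particular, \eqref{eq:macro} has at most one viscosity
solution.
\end{Proposition}

\begin{proof}
Let $L$ be the Lipschitz constant of $u_0$. We first show that
\begin{equation}\label{eq:barrier}
u(x,t)\le u_0(x)+V_{\max}t,\qquad v(x,t)\ge u_0(x).
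\end{equation}
Fix $(x_0,t_0)$, $T>t_0$ and $r,\eta>0$. On $\{|x-x_0|<r,\ 0\le t<T\}$, set
\[
\psi(x,t)=\frac{\eta}{T-t}+\frac{\eta}{r^2-(x-x_0)^2}.
\]
On this set $u-V_{\max}t-\psi$ attains its maximum and $v+\psi$ its minimum.
Since $\partial_t\psi>0$ and $0\le\bar F\le V_{\max}$, both are attained at
$t=0$. Thus, at $(x_0,t_0)$, we have $u-V_{\max}t_0-\psi\le u_0(x_0)+Lr$ and
$v+\psi\ge u_0(x_0)-Lr$. Letting $\eta\to0$ and then $r\to0$ gives
\eqref{eq:barrier}.

Suppose now that $u(x_0,t_0)>v(x_0,t_0)$ at some point. For $k\ge1$, let
\[
\Phi_k(x,t,y,s)=u(x,t)-v(y,s)-k(x-y)^2-k(t-s)^2-\eta e^t-\beta\sqrt{1+x^2}.
\]
Choose $\eta>0$ and then $\beta>0$, independent of $k$, so that
$\Phi_k(x_0,t_0,x_0,t_0)>0$ and $|\bar F(p)-\bar F(q)|<\eta$ whenever
$|p-q|\le\beta$. By \eqref{eq:barrier}, wherever $\Phi_k\ge0$,
\begin{equation}\label{eq:level}
k(x-y)^2+k(t-s)^2+\eta e^t+\beta\sqrt{1+x^2}\le L|x-y|+V_{\max}t .
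\end{equation}
The sets $\{\Phi_k\ge0\}$ are therefore compact and uniformly bounded. So
$\Phi_k$ has a maximum point $(x_k,t_k,y_k,s_k)$, with $x_k-y_k\to0$ and
$t_k-s_k\to0$. Moreover \eqref{eq:level} gives
$\eta\le L|x_k-y_k|+V_{\max}t_k$, so that $t_k,s_k>0$ for large $k$. With
$p=2k(x_k-y_k)$ and $a=2k(t_k-s_k)$, the two viscosity inequalities read
\[
a+\eta e^{t_k}\le\bar F\Bigl(p+\frac{\beta x_k}{\sqrt{1+x_k^2}}\Bigr),
\qquad a\ge\bar F(p).
\]
Subtracting them gives $\eta e^{t_k}<\eta$, which is impossible.
\end{proof}

\section{Construction of the effective velocity and of the correctors}

We start by checking, much as in \cite{CF}, that $\bar F$ is well defined.

\begin{Lemma}\label{lem:F}
We have $\Vm>0$, and $G$ is a continuous, strictly increasing bijection from
$[0,\Vm)$ onto $[\bar h_0,+\infty)$. Consequently \eqref{eq:F} defines a
uniformly continuous, nondecreasing function $\bar F:\R\to[0,\Vm)$, which is
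strictly increasing on $[\bar h_0,+\infty)$.
\end{Lemma}

\begin{proof}
The open sets $\{z:V_z(n)>1/n\}$ increase with $n$ and cover the compact
space $\cZ$. One of them is thus equal to $\cZ$, and $\Vm>0$. Likewise, for
$\theta\in[0,\Vm)$, the sets
$\{z:V_z^{-1}(\theta)<p\}=\{z:V_z(p)>\theta\}$ are open, increase with $p$
and cover $\cZ$. So $z\mapsto V_z^{-1}(\theta)$ is measurable and bounded.
Each $V_z^{-1}$ is continuous and strictly increasing, hence so is $G$, by
dominated convergence. Its range is given by $G(0)=\bar h_0$ and $(H_5)$.
Finally, $\bar F$ is continuous, monotone and bounded, hence uniformly
continuous.
\end{proof}

Let $\Theta$ be the set of nonzero rational numbers smaller than $\Vm$.

\begin{Lemma}[Sign identity]\label{lem:chi}
There is an event $\Omega_0$ of probability one on which, for every
$\theta\in\Theta$, some sequence $(\chi_i)_{i\in\Z}$ satisfies
\begin{equation}\label{eq:sign}
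\operatorname{sgn}\bigl(V_{Z_i}(p+\chi_{i+1}-\chi_i)-\theta\bigr)
=\operatorname{sgn}\bigl(\bar F(p)-\theta\bigr)
\qquad\text{for all }i\in\Z,\ p\in\R,
\end{equation}
and
\begin{equation}\label{eq:sub}
\lim_{\ep\to0}\ \max_{|\ep i|\le R}|\ep\chi_i|=0
\qquad\text{for all }R>0 .
\end{equation}
\end{Lemma}

\begin{proof}
If $\theta<0$, take $\chi=0$; both signs are then positive. If $\theta>0$,
define
\[
\chi_0=0,\qquad
\chi_{i+1}-\chi_i=V_{Z_i}^{-1}(\theta)-G(\theta)\quad(i\in\Z).
\]
For every $q\in\R$, the number $V_{Z_i}(q)-\theta$ has the sign of
$q-V_{Z_i}^{-1}(\theta)$. For $q=p+\chi_{i+1}-\chi_i$, the latter equals
$p-G(\theta)$, which has the sign of $\bar F(p)-\theta$. This proves
\eqref{eq:sign}.

The increments of $\chi$ are i.i.d., bounded and centred. By the strong law
of large numbers, $\chi_i/i\to0$ as $i\to\pm\infty$, on an event $\Omega_0$
of probability one common to the countably many $\theta$. On $\Omega_0$, for
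each $\delta>0$ there is a constant $C$ such that $|\chi_i|\le\delta|i|+C$
for all $i$. The maximum in \eqref{eq:sub} is then at most $\delta R+C\ep$,
and $\delta$ is arbitrary.
\end{proof}

\section{Proof of the convergence theorem}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix a sample in $\Omega_0$. On the grid $\ep\Z\times[0,+\infty)$, set
$u^\ep(\ep i,t)=\ep U_i^\ep(t/\ep)$. Let $\overline u(x,t)$ and
$\underline u(x,t)$ be the upper and lower limits of $u^\ep(y,\tau)$ as
$\ep\to0$ and the grid point $(y,\tau)$ tends to $(x,t)$. These functions
are respectively upper and lower semicontinuous. By \eqref{eq:init} and
\eqref{eq:speed},
\[
u_0(x)\le\underline u(x,t)\le\overline u(x,t)\le u_0(x)+V_{\max}t,
\]
so they are finite and equal to $u_0$ at $t=0$.

\medskip
\noindent\emph{The upper limit is a subsolution.}
Let $\overline u-\phi$ have a local maximum at $\bar P=(\bar x,\bar t)$,
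with $\bar t>0$. After adding $(x-\bar x)^2+(t-\bar t)^2$ to $\phi$, the
maximum is strict. Suppose that $\partial_t\phi>\bar F(\partial_x\phi)$ at
$\bar P$. Since $\bar F<\Vm$, there are $\theta\in\Theta$ and a closed
square $Q\subset\R\times(0,+\infty)$ centred at $\bar P$ such that
\begin{equation}\label{eq:sep}
\partial_t\phi>\theta>\bar F(\partial_x\phi)\qquad\text{on }Q,
\end{equation}
and such that $\bar P$ is the only maximum point of $\overline u-\phi$ in
$Q$.

Take the sequence $\chi$ attached to $\theta$, and let
$w^\ep(\ep i,t)=u^\ep(\ep i,t)-\ep\chi_i$. By \eqref{eq:sub}, $w^\ep$ has
the same upper and lower limits as $u^\ep$. With the notation
$D^\ep f(x,t)=(f(x+\ep,t)-f(x,t))/\ep$, equation \eqref{eq:micro} becomes
\begin{equation}\label{eq:w}
\partial_tw^\ep=V_{Z_i}\bigl(D^\ep w^\ep+\chi_{i+1}-\chi_i\bigr)
\qquad\text{at }(\ep i,t).
\end{equation}
Hence, by \eqref{eq:sign}, at every grid point
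\begin{equation}\label{eq:key}
\partial_tw^\ep-\theta\quad\text{and}\quad\bar F(D^\ep w^\ep)-\theta
\quad\text{have the same sign.}
\end{equation}

Choose a sequence $\ep\to0$ and grid points $P'_\ep\to\bar P$ such that
$w^\ep(P'_\ep)\to\overline u(\bar P)$. Let $P_\ep$ maximize $w^\ep-\phi$
over the grid points of $Q$, which form finitely many compact segments.
Comparing $P_\ep$ with $P'_\ep$, we see that any cluster point $P$ of
$(P_\ep)$ satisfies $(\overline u-\phi)(P)\ge(\overline u-\phi)(\bar P)$.
Thus $P_\ep\to\bar P$. For small $\ep$, both $P_\ep$ and $P_\ep+(\ep,0)$
are interior to $Q$. By maximality and the mean value theorem,
\begin{equation}\label{eq:contact}
\partial_tw^\ep(P_\ep)=\partial_t\phi(P_\ep),\qquad
D^\ep w^\ep(P_\ep)\le D^\ep\phi(P_\ep)=\partial_x\phi(\xi_\ep)
\end{equation}
for some $\xi_\ep\in Q$. As $\bar F$ is nondecreasing, \eqref{eq:sep} gives
$\partial_tw^\ep>\theta>\bar F(D^\ep w^\ep)$ at $P_\ep$. This contradicts
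\eqref{eq:key}.

\medskip
\noindent\emph{The lower limit is a supersolution.}
The argument is symmetric. Suppose that $\underline u-\phi$ has a strict
local minimum at $\bar P$, where $\bar t>0$ and
$\partial_t\phi<\bar F(\partial_x\phi)$. Choose $\theta\in\Theta$ and $Q$ so
that $\partial_t\phi<\theta<\bar F(\partial_x\phi)$ on $Q$; here $\theta$
may be negative. Along a sequence $\ep\to0$ realizing
$\underline u(\bar P)$, the minimum points $P_\ep$ of $w^\ep-\phi$ in $Q$
tend to $\bar P$. They satisfy \eqref{eq:contact} with the inequality
reversed. Hence $\partial_tw^\ep<\theta<\bar F(D^\ep w^\ep)$ at $P_\ep$,
which again contradicts \eqref{eq:key}.

\medskip
\noindent\emph{Conclusion.}
Proposition \ref{pro:comp} gives $\overline u\le\underline u$. Therefore
$u:=\overline u=\underline u$ is continuous and is a viscosity solution of
\eqref{eq:macro}. It is the only one, so it does not depend on the sample.
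Finally, $u^\ep-u$ tends to $0$ along every convergent sequence of grid
points as $\ep\to0$. By compactness, the convergence is locally uniform.
\end{proof}

We end with two extensions, which are not needed for Theorem \ref{th:main}.

\begin{Remark}
Independence was used only to obtain $\chi_i/i\to0$. By Birkhoff's ergodic
theorem, the same proof applies to any stationary ergodic sequence $(Z_i)$.
\end{Remark}

\begin{Remark}
Hypothesis $(H_5)$ can be dropped if, as in \cite{CF}, $\cZ$ is taken to be
the support of the law of $Z_0$. Suppose that
$p^*:=\lim_{\theta\uparrow\Vm}G(\theta)$ is finite. Keep \eqref{eq:F} for
$p<p^*$, and set $\bar F=\Vm$ on $[p^*,+\infty)$. (Such a flat part is
familiar for exclusion processes with random rates \cite{SK}.) Proposition
\ref{pro:comp} and Lemma \ref{lem:chi} still hold, and the only new case in
the proof above is that of a subsolution test with
$\partial_t\phi>\bar F(\partial_x\phi)=\Vm$ at $\bar P$.

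In that case, choose a rational $\theta>\Vm$ and an integer $K\ge1$ such
that $\partial_t\phi>\theta$ and $\partial_x\phi<K$ on a small square $Q$.
By $(H_1)$, the map $z\mapsto V^z_{\max}$ is continuous. So
$A=\{z:V^z_{\max}<\theta\}$ is open and nonempty, and $m:=\P(Z_0\in A)>0$.
Use the centred walk
\[
\chi_0=0,\qquad \chi_{i+1}-\chi_i=K\bigl(m^{-1}\mathbf 1_A(Z_i)-1\bigr),
\]
which almost surely satisfies \eqref{eq:sub} for all such pairs
$(\theta,K)$. At $P_\ep$, the left side of \eqref{eq:w} exceeds $\theta$, by
\eqref{eq:contact}. The right side is smaller than $\theta$ if $Z_i\in A$,
and otherwise equals $V_{Z_i}(D^\ep w^\ep-K)=0$. This is the required
contradiction.
\end{Remark}

\end{document}
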